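\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the energy density bound for Hitchin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qiongling Li proved that the equivariant harmonic map of a Hitchin representation for $PSL(n,\mathbb R)$ has energy density at least $1$, and that the value $1$ is attained only for the base $n$-Fuchsian representation. We give a short proof of both statements. It needs no comparison with the Fuchsian harmonic metric and no maximum principle for systems. Once the determinants of Hitchin's flag are normalized to have maximum $1$, their differential inequalities decouple, and the bound follows from the second derivative test and $e^x\geq 1+x$.
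\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the pointwise energy of the harmonic maps attached to Hitchin representations. Let $S$ be a closed connected oriented surface of genus at least $2$ with a hyperbolic metric $g_0$, and let $n\geq2$. The holonomy of $g_0$, followed by the irreducible representation $PSL(2,\mathbb R)\to PSL(n,\mathbb R)$, is the \emph{base $n$-Fuchsian representation} of $(S,g_0)$. Its continuous deformations are the \emph{Hitchin representations}. We consider them up to conjugation in $PGL(n,\mathbb R)$.

By Corlette \cite{Corlette} and Donaldson \cite{Donaldson}, a Hitchin representation has exactly one equivariant harmonic map $f$ from $(\widetilde S,\widetilde g_0)$ to $X=SL(n,\mathbb R)/SO(n)$. Its energy density $e(f)=\frac12\|df\|^2$ is a function on $S$. For the base $n$-Fuchsian representation, $f$ is a totally geodesic embedding. We scale the metric of $X$ to make this embedding isometric, so that $e(f)\equiv1$ in that case. Our purpose is to give a simpler proof of the following theorem.

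\begin{thm}[Li \cite{Li}]\label{main}
The equivariant harmonic map $f:(\widetilde S,\widetilde g_0)\to X$ of any Hitchin representation $\rho$ satisfies
$$e(f)\geq1.$$
If $e(f)=1$ at some point, then $\rho$ is the base $n$-Fuchsian representation of $(S,g_0)$ and $e(f)\equiv1$.
\end{thm}

\begin{rem}
Integration over $S$ gives Hitchin's bound $E(f)\geq-2\pi\chi(S)$ for the energy. When $f$ is conformal, the theorem reads $f^*g_X\geq\widetilde g_0$, which is the metric domination conjectured by Dai and Li \cite{DL}. Both consequences are drawn in \cite{Li}.
\end{rem}

\begin{rem}
The case $n=2$ goes back to Sampson \cite{Sampson}, and the cyclic and sub-cyclic cases to \cite{DL}. Li and Mochizuki \cite{LM} extended the method of \cite{Li} to non-compact surfaces, and Ma \cite{Ma} adapted it to $SO_0(n,n)$.
\end{rem}

The Higgs bundle of $\rho$ carries a holomorphic flag $F_1\subset\dots\subset F_n$ and a harmonic metric $H$. The proofs in \cite{Li,LM} derive a coupled system of differential inequalities for the determinants $\det(H|_{F_k})$. Their central step is a comparison theorem for this system, $\det(H|_{F_k})\leq\det(H_0|_{F_k})$, where $H_0$ is the explicit harmonic metric of the base $n$-Fuchsian representation. A weighted inequality of means then gives the bound.

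We dispense with the comparison theorem by measuring each determinant against \emph{its own maximum}. The upper bound then holds by definition, and it decouples the system into $n-1$ scalar inequalities. Each contains one unknown constant, and evaluating at a maximum point bounds that constant in the direction we need. The metric $H_0$ is never used. The differential inequalities themselves come from one Bochner formula in $\Lambda^kE$, so we need not write out the Hitchin system.

The use of the flag, the inequality of Lemma \ref{bochner} and the weights in the final summation are due to Li \cite{Li}. A derivation of the inequality one subbundle at a time appears in \cite[Section 3.3]{LM}. Lemma \ref{scalar} is a form of the Ahlfors--Schwarz lemma \cite{Ahlfors}, and working with the extrema of the separate unknowns is a familiar device for cyclic Higgs bundles; see \cite{DL} and \cite[Appendix A]{ST}. Our contribution is the normalization that makes the comparison theorem unnecessary. The only results we quote are the non-abelian Hodge correspondence, Hitchin's parametrization and the scalar strong maximum principle.

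\subsection*{Organization of the paper}
Section \ref{pre} fixes conventions. Section \ref{hitchin} recalls the Hitchin section and proves the Bochner inequality. Theorem \ref{main} is proved in Section \ref{proof}, and Section \ref{questions} raises a question about the constants in the proof.

\section{Preliminaries}\label{pre}

Let $\Sigma$ be the Riemann surface defined by $g_0$, and $K$ its canonical bundle. In a holomorphic coordinate write $g_0=2\lambda|dz|^2$. The operator $\Delta=\lambda^{-1}\partial_{\bar z}\partial_z$ is half the Laplacian of $g_0$, and curvature $-1$ means $\Delta\log\lambda=1$. Put
$$r_k=\frac{k(n-k)}2\quad(0\leq k\leq n),\qquad c=\sum_{k=1}^{n-1}r_k=\frac{n(n^2-1)}{12}.$$
These numbers satisfy
\begin{equation}\label{r}
r_0=r_n=0,\qquad r_{k-1}-2r_k+r_{k+1}=-1.
\end{equation}

\subsection{From Higgs bundles to harmonic maps}
An $SL(n,\mathbb C)$-Higgs bundle consists of a rank $n$ holomorphic bundle $E$ with trivialized determinant and a trace-free $\phi\in H^0(\mathrm{End}(E)\otimes K)$. If it is stable, then by Hitchin \cite{Hitchin87} and Simpson \cite{Simpson} there is a unique Hermitian metric $H$ of determinant $1$ whose Chern connection satisfies $F^\nabla+[\phi,\phi^*]=0$. With $\phi=A\,dz$, this equation reads
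\begin{equation}\label{hit}
\nabla_{\bar z}\nabla_z-\nabla_z\nabla_{\bar z}=[A,A^*].
\end{equation}
The connection $\nabla+\phi+\phi^*$ is flat. In a parallel frame, $H$ becomes the equivariant harmonic map $f$ of its holonomy, with values in $X$ when the holonomy is real. Identify a trace-free Hermitian matrix $Y$ with the velocity of $t\mapsto\exp(tY)\cdot o$, where $o$ is the base point of the symmetric space. Then $df$ corresponds, up to sign, to $\phi+\phi^*$.

\subsection{The energy density in terms of the Higgs field}
The irreducible representation sends the generator $\mathrm{diag}(\frac12,-\frac12)$ of a unit speed hyperbolic geodesic to $\mathrm{diag}(\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2)$, whose square has trace $c$. Our metric on $X$ is therefore $c^{-1}\tr(Y^2)$. Since $\partial_xf$ and $\partial_yf$ correspond to $A+A^*$ and $i(A-A^*)$,
\begin{equation}\label{energy}
c\cdot e(f)=\lambda^{-1}\tr(AA^*).
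\end{equation}

\section{Higgs bundles in the Hitchin component}\label{hitchin}

\subsection{The Hitchin section}
Fix a square root of $K$. For $q=(q_2,\dots,q_n)$ with $q_j\in H^0(K^j)$, set
$$E=\bigoplus_{j=1}^nK^{\frac{n+1-2j}2},\qquad
\phi=\begin{pmatrix}0&*&\cdots&*\\1&0&\ddots&\vdots\\&\ddots&\ddots&*\\&&1&0\end{pmatrix},$$
where the $(i,j)$-entry for $i<j$ is $r_i\cdots r_{j-1}\,q_{j-i+1}$. We use the following result.

\begin{thm}[Hitchin \cite{Hitchin92}]\label{section}
These Higgs bundles are stable, and their holonomies are exactly the Hitchin representations. The base $n$-Fuchsian representation corresponds to $q=0$. Each $q_j$ is the value at $\phi$ of an invariant homogeneous polynomial of degree $j$. In particular, if $\phi$ is everywhere nilpotent then $q=0$.
\end{thm}

\subsection{The determinants of the flag}
Let $F_k$ be the sum of the first $k$ summands of $E$. Take the local holomorphic frame $\sigma_j=dz^{(n+1-2j)/2}$, and put $s_0=1$ and $s_k=\sigma_1\wedge\dots\wedge\sigma_k$. As $\det F_k=K^{r_k}$, the expressions
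$$u_k=\log\big(\lambda^{r_k}|s_k|_H^2\big),\qquad 0\leq k\leq n,$$
do not depend on the coordinate. They are smooth functions on $\Sigma$, with $u_0=u_n=0$.

The Gram--Schmidt process turns $(\sigma_j)$ into a unitary frame $(\varepsilon_j)$ with $\sigma_j\equiv\frac{|s_j|}{|s_{j-1}|}\varepsilon_j$ modulo $F_{j-1}$. For $1\leq k\leq n-1$ we have $AF_{k-1}\subset F_k$ and $A\sigma_k\equiv\sigma_{k+1}$ modulo $F_k$. Hence
\begin{equation}\label{b}
A\varepsilon_k\equiv b_k\varepsilon_{k+1}\mod F_k,\qquad b_k=\frac{|s_{k-1}|\,|s_{k+1}|}{|s_k|^2}>0.
\end{equation}
So the $b_k$ are the subdiagonal entries of $A$ in the unitary frame, and all entries below them vanish. By \eqref{r} and \eqref{energy},
\begin{equation}\label{gamma}
\gamma_k:=\lambda^{-1}b_k^2=e^{u_{k-1}-2u_k+u_{k+1}},\qquad c\cdot e(f)\geq\sum_{k=1}^{n-1}\gamma_k.
\end{equation}

\subsection{The Bochner inequality}

\begin{lem}\label{bochner}
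For $1\leq k\leq n-1$ we have $\Delta u_k\geq r_k-\gamma_k$. If equality holds on all of $\Sigma$ for every $k$, then $q=0$.
\end{lem}

\begin{proof}
Let $\nabla$, $A$ and $A^*$ act on $\Lambda^kE$ by the Leibniz rule. This preserves commutators and adjoints, so \eqref{hit} holds there too. For the holomorphic section $s=s_k$ it gives
$$\partial_{\bar z}\partial_z|s|^2=|\nabla_zs|^2+|A^*s|^2-|As|^2.$$
Write $\perp$ for the component orthogonal to $s$. Since $\partial_z|s|^2=\langle\nabla_zs,s\rangle$ and $|\langle As,s\rangle|=|\langle A^*s,s\rangle|$, we get
$$|s|^2\,\partial_{\bar z}\partial_z\log|s|^2=|(\nabla_zs)^\perp|^2+|(A^*s)^\perp|^2-|(As)^\perp|^2.$$
Now $s=|s|\,\varepsilon_1\wedge\dots\wedge\varepsilon_k$, so \eqref{b} gives $(As)^\perp=b_k|s|\,\varepsilon_1\wedge\dots\wedge\varepsilon_{k-1}\wedge\varepsilon_{k+1}$. Therefore
$$\Delta u_k=r_k-\gamma_k+\frac{|(\nabla_zs)^\perp|^2+|(A^*s)^\perp|^2}{\lambda|s|^2}\geq r_k-\gamma_k.$$

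Suppose equality always holds. Then $\nabla_z$ and $A^*$ preserve each line $\det F_k$, hence each $F_k$. Thus in the unitary frame $A$ is lower triangular, and consists of the subdiagonal $(b_k)$ and a diagonal $(a_k)$. As $\nabla_{\bar z}$ also preserves $F_k$, so does $[A,A^*]$ by \eqref{hit}. Its $(k+1,k)$-entry $b_k(\bar a_k-\bar a_{k+1})$ must then vanish. So the $a_k$ are all equal, and they are zero because $\tr A=0$. Hence $\phi$ is everywhere nilpotent, and $q=0$ by Theorem \ref{section}.
\end{proof}

\section{Proof of the main theorem}\label{proof}

All the analysis is in the following statement about a single function.

\begin{lem}\label{scalar}
Let $r,t>0$ be constants, and let $v$ be a smooth function on $\Sigma$ with $\max v=0$ and
$$\Delta v\geq r-te^{-2v}.$$
Then $t\geq r$. If $t=r$, then $v\equiv0$.
\end{lem}

\begin{proof}
At a maximum point of $v$ we have $0\geq\Delta v\geq r-t$. If $t=r$, then, as $v$ is bounded and nonpositive, $\Delta v\geq r(1-e^{-2v})\geq Cv$ for some constant $C>0$. By the strong maximum principle \cite[Theorem 3.5]{GT}, a function with $\Delta v-Cv\geq0$ that attains a nonnegative maximum on a connected surface is constant.
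\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the Higgs bundle of $\rho$ given by Theorem \ref{section}, and normalize:
$$v_k=u_k-\max_\Sigma u_k\leq0,\qquad w_k=v_{k-1}-2v_k+v_{k+1}.$$
By \eqref{gamma}, $\gamma_k=t_ke^{w_k}$ for some \emph{constants} $t_k>0$, $1\leq k\leq n-1$. Since $v_{k\pm1}\leq0$, Lemma \ref{bochner} gives
$$\Delta v_k\geq r_k-t_ke^{-2v_k},$$
so $t_k\geq r_k$ by Lemma \ref{scalar}. Summation by parts, using \eqref{r} and $v_0=v_n=0$, gives $\sum r_kw_k=-\sum v_k$, where sums run over $1\leq k\leq n-1$. Hence
\begin{equation}\label{chain}
c\cdot e(f)\ \geq\ \sum t_ke^{w_k}\ \geq\ \sum r_ke^{w_k}\ \geq\ \sum r_k(1+w_k)\ =\ c-\sum v_k\ \geq\ c.
\end{equation}
This proves $e(f)\geq1$.

If $e(f)=1$ at some point, the second inequality in \eqref{chain} is an equality there, so $t_k=r_k$ for all $k$. By Lemma \ref{scalar} every $v_k$ vanishes identically. Then $\gamma_k\equiv r_k$ and $\Delta u_k\equiv0$, which is the case of equality in Lemma \ref{bochner}. So $q=0$, that is, $\rho$ is the base $n$-Fuchsian representation, and $e(f)\equiv1$.
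\end{proof}

\begin{rem}
The comparison theorem of \cite{Li} was not used, but it follows at once. Let $M_k=\max u_k$, and let $M_k^0$ be the constant value of $u_k$ when $q=0$. The sequence $M_k-M_k^0$ vanishes at $k=0$ and $k=n$, and its second differences are $\log(t_k/r_k)\geq0$. It is therefore nonpositive, which says that $\det(H|_{F_k})\leq\det(H_0|_{F_k})$.
\end{rem}

\section{Further questions}\label{questions}

The proof attaches to each point of the Hitchin section constants $t_k\geq r_k$, and equality holds for all $k$ exactly at $q=0$. The flow $(E,\phi)\mapsto(E,\tau\phi)$, $\tau>0$, preserves the Hitchin section and tends to $q=0$ as $\tau\to0$. Are the $t_k$ nondecreasing in $\tau$?

The corresponding monotonicity of the energy density was conjectured in \cite{Li} on the whole moduli space. Hu \cite{Hu} recently proved it for stable Higgs bundles of rank $2$ and found counterexamples in every higher rank. These counterexamples lie outside the Hitchin section.

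\begin{thebibliography}{99}

\bibitem{Ahlfors} L. V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. 43 (1938), 359--364.

\bibitem{Corlette} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. 28 (1988), 361--382.

\bibitem{DL} S. Dai and Q. Li, \emph{Minimal surfaces for Hitchin representations}, J. Differential Geom. 112 (2019), 47--77.

\bibitem{Donaldson} S. K. Donaldson, \emph{Twisted harmonic maps and the self-duality equations}, Proc. London Math. Soc. (3) 55 (1987), 127--131.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Hitchin87} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. (3) 55 (1987), 59--126.

\bibitem{Hitchin92} N. J. Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology 31 (1992), 449--473.

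\bibitem{Hu} T. Hu, \emph{Pointwise energy monotonicity for stable Higgs bundles}, arXiv:2609.35278.

\bibitem{Li} Q. Li, \emph{Harmonic maps for Hitchin representations}, Geom. Funct. Anal. 29 (2019), 539--560; arXiv:1806.06884.

\bibitem{LM} Q. Li and T. Mochizuki, \emph{Higgs bundles in the Hitchin section over non-compact hyperbolic surfaces}, arXiv:2307.03365.

\bibitem{Ma} W. Ma, \emph{Harmonic metrics of $SO_0(n,n)$-Higgs bundles in the Hitchin section on non-compact hyperbolic surfaces}, arXiv:2408.15278.

\bibitem{ST} N. Sagman and O. To\v{s}i\'c, \emph{On Hitchin's equations for cyclic $G$-Higgs bundles}, Adv. Math. 482 (2025), 110599; arXiv:2410.20853.

\bibitem{Sampson} J. H. Sampson, \emph{Some properties and applications of harmonic mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 211--228.

\bibitem{Simpson} C. T. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

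\end{thebibliography}

\end{document}
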